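\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\p}[1]{\medskip\noindent\emph{#1}}

\title[Sharp bounds for short geodesics]{Sharp bounds on the number and location of short geodesics in moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the closed Teichm\"uller geodesics of length at most $L/g$ in the moduli space of genus $g$ surfaces. Every surface on such a geodesic has systole between $e^{-2L}$ and $9\log(L+1)+43$, and both bounds are optimal up to a multiplicative constant. The logarithm of the number of these geodesics is comparable to $L+\min\{L,g\}\log g$, uniformly for all $g\ge2$ and all $L$ above an absolute constant.
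\end{abstract}

\maketitle

\section{Introduction}

For $g\geq 2$, let $\M_g$ be the moduli space of closed hyperbolic surfaces of genus $g$, with the Teichm\"uller metric $\frac12\log K$. Following Leininger and Margalit \cite{LM}, we call a closed geodesic in $\M_g$ \emph{$L$-short} if its length is at most $L/g$, and we write $\G_g(L)$ for the set of $L$-short geodesics. By Penner's examples \cite{Pe}, this set is nonempty for all $g$ once $L$ is large. We write $\sys(X)$ for the length of the shortest closed geodesic on $X$.

Leininger and Margalit proved that there are constants $\epsilon_1(L),\epsilon_2(L)>0$, independent of $g$, with $\epsilon_1\le \sys\le\epsilon_2$ along every $L$-short geodesic. Their $\epsilon_1$ is exponentially small in $L$. Their $\epsilon_2$ comes from compactness and Dehn filling arguments and is not explicit. Our first two theorems show that the best possible constants are
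\[ \epsilon_1(L)\asymp e^{-2L}\qquad\text{and}\qquad \epsilon_2(L)\asymp\log L .\]

\begin{theorem}\label{T:location}
Let $g\ge2$ and $L>0$. If $X$ lies on an $L$-short geodesic in $\M_g$, then
\[ e^{-2L}\le \sys(X)\le 9\log(L+1)+43 .\]
\end{theorem}

\begin{theorem}\label{T:sharp}
There are constants $C$ and $L_0$ so that the following hold for all $L\ge L_0$.
\begin{enumerate}
\item For every $g\ge3$, some $L$-short geodesic in $\M_g$ contains a point $X$ with $\sys(X)\le Ce^{-2L}$.
\item For infinitely many $g$, some $L$-short geodesic in $\M_g$ has $\sys(X)\ge C^{-1}\log L$ at all of its points.
\end{enumerate}
\end{theorem}

Leininger and Margalit also bounded $|\G_g(L)|$ above and below by polynomials in $g$ that depend on $L$ in an unspecified way. Our third theorem gives the order of $\log|\G_g(L)|$ in both variables at once.

\begin{theorem}\label{T:count}
There are constants $C$ and $L_0$ so that, for all $g\ge2$ and $L\ge L_0$,
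\[ C^{-1}\big(L+\min\{L,g\}\log g\big)\le \log|\G_g(L)|\le C\big(L+\min\{L,g\}\log g\big).\]
\end{theorem}

Thus $|\G_g(L)|=g^{\Theta(L)}$ throughout the range $L_0\le L\le g$. In particular, the number of closed geodesics of length at most $1$ in $\M_g$ grows like $g^{\Theta(g)}$.

\bigskip\noindent{\bf Earlier counts.} Two extreme cases of Theorem~\ref{T:count} were known. For fixed $g$, Eskin and Mirzakhani \cite{EM} found the exact asymptotics as $L\to\infty$. For fixed $L$, Agol, Leininger, and Margalit \cite[Theorem 1.2]{ALM} gave a polynomial lower bound of degree comparable to $L$. Using the volume estimate of Kojima and McShane \cite{KM}, they also bounded the first Betti numbers of the relevant mapping tori linearly in $L$, and this bounds the degree of the upper polynomial in \cite{LM}. These results give $\log|\G_g(L)|\asymp L\log g$ when $g$ exceeds an unspecified function of $L$.

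\bigskip\noindent{\bf Short geodesics and 3-manifolds.} As in \cite{LM}, we identify $\G_g(L)$ with the set of conjugacy classes of pseudo-Anosov elements $\phi\in\Mod(S_g)$ whose dilatation $\lambda$ satisfies $\log\lambda\le L/g$. The upper bounds in \cite{LM} rest on the finiteness theorem of Farb, Leininger, and Margalit \cite{FLM}. The effective versions of that theorem in \cite{Ag,AT} use a number of tetrahedra that is exponential in $L$. We work instead with a Riemannian metric on the mapping torus whose volume is linear in $L$. A volume count in this metric produces short curves, and a covering by small balls produces an efficient presentation of the fundamental group.

\bigskip\noindent{\bf Conventions.} A \emph{curve} is an isotopy class of essential simple closed curves, and $T_\gamma$ is the Dehn twist about $\gamma$. The letters $C$ and $C'$ denote positive constants that are independent of $g$, $L$, and $\phi$, and may change from line to line. ``Bounded'' means bounded by such a constant. See \cite{FM} for background.

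We use two facts about a pseudo-Anosov $\phi$ throughout. First, $\log\lambda\ge \log 2/(12g-12)$ \cite{Pe}. Second, the mapping torus of $\phi$ is hyperbolic \cite{Ot}. Hence each nontrivial element of its fundamental group lies in a unique maximal cyclic subgroup, which is the centralizer of that element and is its own normalizer.

\section{Disjoint iterates}\label{S:iterates}

The constant $\epsilon_1$ in \cite[Proposition 9.1]{LM} comes from the observation that at most $3g-3$ iterates of a curve can be pairwise disjoint. Here we replace this by a bound for consecutive iterates, which Section~\ref{S:examples} shows to be sharp for $g\ge3$.

\begin{proposition}\label{P:2g}
If $\phi\in\Mod(S_g)$ is pseudo-Anosov and $\gamma$ is a curve, then $i(\gamma,\phi^k\gamma)>0$ for some $k$ with $1\le k\le 2g$.
\end{proposition}

\begin{proof}
Suppose that $k\ge2$ and that the curves $\gamma_j=\phi^j\gamma$, for $0\le j<k$, are pairwise disjoint. We must show that $k\le 2g$. The $\gamma_j$ are distinct. Realize them disjointly, and represent $\phi$ so that $\phi(\gamma_j)=\gamma_{j+1}$ for $j\le k-2$. Label the sides of $\gamma_0$ by $+$ and $-$, and transport the labels by $\phi$. Call the components of $S_g\setminus\bigcup\gamma_j$ \emph{pieces}. Let $A^\pm$ be the pieces on the two sides of $\gamma_{k-1}$, and let $B^\pm$ be those on the two sides of $\gamma_0$.

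The map $\phi$ takes the complement of $\gamma_0\cup\dots\cup\gamma_{k-2}$ to the complement of $\gamma_1\cup\dots\cup\gamma_{k-1}$. Counting components, we see that $A^+=A^-$ if and only if $B^+=B^-$. In that case, induction on $j$ shows that each $\gamma_j$ has the same piece on both sides. There is then only one piece, and $k\le g$.

Otherwise, set $A=A^+\cup\gamma_{k-1}\cup A^-$ and $B=B^+\cup\gamma_0\cup B^-$. Then $\phi$ maps $A$ and the pieces other than $A^\pm$ bijectively to $B$ and the pieces other than $B^\pm$. No piece is periodic, so the pieces are arranged in \emph{towers} $P,\phi P,\phi^2P,\dots$. The towers begin at $B^+$, $B^-$, and $\phi(A)$, and they end at $A^+$, $A^-$, and $\phi^{-1}(B)$. Since $|\chi(A)|>|\chi(A^\pm)|$, the tower beginning at $\phi(A)$ ends at $\phi^{-1}(B)$. Call it the third tower and let $z$ be its height, with $z=0$ if $\phi(A)=B$. Let $a$ and $b$ be the heights of the first two towers, and set $\alpha=a+z$ and $\beta=b+z$.

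Fix a sign, and follow the piece on that side of $\gamma_j$ as $j$ runs from $0$ to $k-1$. This sequence climbs one of the first two towers, then the third, then one of the first two, and so on. It ends at the top of one of the first two. Say that it climbs the first tower $p_\pm$ times and the second $q_\pm$ times. Then $k+z=p_\pm\alpha+q_\pm\beta$, and so
\begin{equation}\label{E:towers}
(p_+-p_-)\,\alpha=(q_--q_+)\,\beta .
\end{equation}
The pieces in the first two towers have $p_++p_-$ and $q_++q_-$ boundary components, respectively.

Number the pieces of the first two towers $0,1,2,\dots$ from the bottom, and those of the third $-z,\dots,-1$. Both pieces adjacent to $\gamma_j$ then have numbers congruent to $j$ modulo $\gcd(\alpha,\beta)$. Since $S_g$ is connected, all the numbers are congruent. As $k\ge2$, it follows that $\gcd(\alpha,\beta)=1$.

Define the \emph{excess} of a surface of genus $h$ with $n$ boundary components to be $n+4h-4=-2\chi-n$. Each piece has excess at least $-1$, with equality only for a pair of pants. If the pieces in the first two towers have excesses $\varepsilon_1$ and $\varepsilon_2$, then those in the third have excess $\varepsilon_1+\varepsilon_2+2$. Summing over all pieces gives
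\[ 4g-4-2k=\alpha\varepsilon_1+\beta\varepsilon_2+2z .\]
We must show that this even number is at least $-4$. This is clear if $\varepsilon_1,\varepsilon_2\ge0$, so by symmetry assume $\varepsilon_1=-1$. Then $p_++p_-=3$. By \eqref{E:towers} and coprimality, $\beta\in\{1,3\}$ and $q_--q_+$ is a nonzero multiple of $\alpha$. Thus $\varepsilon_2\ge\max\{\alpha-4,-1\}$, and
\[ 4g-4-2k\ge-\alpha+\beta\max\{\alpha-4,-1\}. \]
If $\beta=1$, the right side is at least $-4$. If $\beta=3$, then $\alpha\ne3$ and the right side is at least $-5$. By parity, this suffices.
\end{proof}

\begin{corollary}\label{C:thick}
If $X$ lies on an $L$-short geodesic, then $\sys(X)\ge e^{-2L}$.
\end{corollary}

\begin{proof}
Lift $X$ to the axis of the corresponding $\phi$. Let $\gamma$ be a shortest curve on $X$, of length $\ell$, and take $k$ as in Proposition~\ref{P:2g}. Extremal length satisfies $i(\gamma,\gamma')^2\le\ext_X(\gamma)\ext_X(\gamma')$ \cite{GM}, and it changes by a factor of at most $K$ under a $K$-quasiconformal map. Hence
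\[ 1\le \ext_X(\gamma)\ext_X(\phi^k\gamma)\le\lambda^{2k}\ext_X(\gamma)^2, \]
and so $\ext_X(\gamma)\ge\lambda^{-2g}\ge e^{-2L}$. We may assume that $\ell\le1$. Maskit's inequality \cite{Ms} then gives $\ext_X(\gamma)\le\frac{\ell}{2}e^{\ell/2}\le\ell$.
\end{proof}

\section{A metric on the mapping torus}\label{S:metric}

Let $\phi$ be a pseudo-Anosov mapping class of $S=S_g$ with $T=\log\lambda\le L/g$. Let $X_t$ be its axis, parametrized by arc length so that $\phi X_t=X_{t+T}$. The choice of $X_0$ is arbitrary.

\begin{lemma}\label{L:lift}
There are a smooth path of hyperbolic metrics $\sigma_t$ representing $X_t$ and a diffeomorphism $f$ representing $\phi$ so that $f:(S,\sigma_t)\to(S,\sigma_{t+T})$ is an isometry for all $t$. Moreover, the $\sigma_t$ all have the same area form, and the identity $(S,\sigma_s)\to(S,\sigma_t)$ is $e^{3|s-t|}$-bi-Lipschitz.
\end{lemma}

\begin{proof}
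The space of hyperbolic metrics on $S$ is a principal $\mathrm{Diff}_0(S)$-bundle over $\Teich(S)$. The traceless, divergence-free symmetric tensors define a connection on it that is invariant under all diffeomorphisms \cite{Tr}. Let $\sigma_t$ be a horizontal lift of $X_t$. Choose $f$ to be an isometry from $\sigma_0$ to $\sigma_T$. The first claim then follows from uniqueness of horizontal lifts. Since $\dot\sigma_t$ is traceless, the area form is constant.

In a conformal coordinate where $\sigma_t=\rho^2|dw|^2$, we have $\dot\sigma_t=2\rho^2\operatorname{Re}(\bar\nu\,dw^2)$, where $\nu$ is the harmonic Beltrami differential representing $\dot X_t$. This tangent vector is also represented by a Beltrami differential $\nu'$ with $\|\nu'\|_\infty=1$. Lift to the unit disk with any given point at the origin. The reproducing formula $\nu(0)=\frac3\pi\iint_{\mathbb D}\nu'$ gives $|\nu|\le3$. Hence $|\dot\sigma_t(v,v)|\le6\,\sigma_t(v,v)$ for every tangent vector $v$.
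\end{proof}

Let $G$ be the group of all lifts to $\widetilde S$ of powers of $f$. Let $h:G\to\Z$ record the power, and let $\Gamma=\ker h=\pi_1(S)$. Give $\widetilde M=\widetilde S\times\R$ the metric $\sigma_t+dt^2$. Then $G$ acts freely and isometrically by
\[ a(x,t)=(ax,\;t+h(a)T). \]
The quotient is the mapping torus $M$, and
\begin{equation}\label{E:volume}
\operatorname{vol}(M)=4\pi(g-1)T<4\pi L .
\end{equation}

Write $d$ for distance in $\widetilde M$ and $d_t$ for distance in $(\widetilde S,\sigma_t)$. By Lemma~\ref{L:lift}, balls of radius at most $1$ in $\widetilde M$ have volume within a bounded factor of the Euclidean volume. Also, $d_t(x,x')\le2d(p,p')$ whenever $p=(x,t)$ and $p'=(x',t')$ satisfy $d(p,p')\le1/10$. Set $\mu=1/100$. We have the following version of the Margulis lemma.

\begin{lemma}\label{L:margulis}
If $a,b\in G$ both move $p\in\widetilde M$ by less than $\mu$, then they commute.
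\end{lemma}

\begin{proof}
Let $p=(x,t)$ and $k=[a,b]$. The elements $k$, $aka^{-1}$, and $bkb^{-1}$ lie in $\Gamma$ and move $x$ by less than $12\mu$ in the metric $d_t$. By the Margulis lemma for hyperbolic surfaces, they commute with each other. If $k\neq1$, then $a$ and $b$ normalize the maximal cyclic subgroup containing $k$. They therefore lie in it, and $k=1$ after all.
\end{proof}

\section{Counting short geodesics I}\label{S:upper}

In this section we prove the upper bound in Theorem~\ref{T:count}. The ranges $L\le g$ and $L\ge g$ require different arguments.

\begin{proposition}\label{P:small}
If $1\le L\le g$, then $|\G_g(L)|\le g^{CL}$.
\end{proposition}

We encode $G$ by the nerve of a cover, as Burger, Gelander, Lubotzky, and Mozes \cite{BGLM} do when counting hyperbolic manifolds. In dimension three, volume alone does not bound the number of manifolds, so the main task is to control the thin part.

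\begin{proof}
Keep the notation of Section~\ref{S:metric}, and set $\epsilon=\mu/100$ and $r=\epsilon/100$.

\p{Step 1: Thin sets.} Let $z$ generate a maximal cyclic subgroup of $\Gamma$, and let $\ell_t(z)$ be its translation length for $d_t$. Let $I$ be a component of $\{t:\ell_t(z)<\epsilon\}$ on which $\ell_t(z)$ takes some value below $\epsilon/2$. We call
\[ U=\{(x,t): t\in I,\ d_t(x,zx)<\mu/2\} \]
a \emph{collar}. It is open and connected, and its stabilizer is $\langle z\rangle$. Lemma~\ref{L:lift} gives $|I|\ge\frac13\log2$. Each $X_t$ has at most $3g-3$ curves shorter than $\epsilon$. Integrating over $t\in[0,T)$ gives $\sum|I|\le(3g-3)T$, where the sum is over $G$-orbits of collars. Thus
\begin{equation}\label{E:collars}
\sum(1+|I|)\le CL .
\end{equation}

Let $\Theta$ be the set of points moved less than $\epsilon/4$ by some $a\in G\setminus\Gamma$. A \emph{tube} is a component of the open $r$-neighborhood of $\Theta$. By Lemma~\ref{L:margulis} and connectedness, all elements moving some point of a given tube by less than $\mu$ lie in one maximal cyclic subgroup $Z$, and $Z\cap\Gamma=1$. The stabilizer of the tube normalizes $Z$, and so lies in $Z$. It is nontrivial, because if $d(p,ap)<\epsilon/4$ with $a\notin\Gamma$, then a shortest path from $p$ to $ap$ lies in $\Theta$.

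We refer to collars and tubes as \emph{thin sets}. They have infinite cyclic stabilizers, and they are pairwise disjoint by Lemma~\ref{L:margulis}. Let $\Omega$ be the complement of their union. A point $(x,t)$ with $d_t(x,ax)<\epsilon/2$ for some nontrivial $a\in\Gamma$ lies in a collar. Hence every nontrivial element of $G$ moves every point of $\Omega$ by at least $\epsilon/4=25r$.

\p{Step 2: A 2-complex.} Choose a maximal $G$-invariant $r$-separated subset of $\Omega$. From now on, \emph{ball} means an open ball of radius $r$ about one of its points. The balls and the thin sets cover $\widetilde M$. By \eqref{E:volume}, there are at most $CL$ orbits of balls.

A ball meets boundedly many other balls, by comparing volumes. The same comparison applies to tubes, since every tube meeting the ball contains a metric ball of radius $r$ nearby. A ball meets at most two collars, since all collars meeting it have the same $\langle z\rangle$ and disjoint intervals $I$. Finally, every thin set meets a ball, because $\widetilde M$ is connected.

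Let $\mathcal N$ be the 2-skeleton of the nerve of this cover. It has at most $CL$ orbits of cells. It is simply connected, since $\widetilde M$ is simply connected and the sets in the cover are open and connected. The only cells with nontrivial stabilizer are the thin vertices.

Choose one thin set $V$ from each orbit, and a generator $z$ of its stabilizer. Choose an integer $\theta(B)$ for each ball $B$ meeting $V$, so that $\theta(zB)=\theta(B)+1$. Replace the vertex $V$ by a copy of $\R$ on which $z$ acts by unit translation, and attach the edge $VB$ at $\theta(B)$. A triangle $VBB'$ becomes a polygon, one side of which runs along this line for a signed distance
\[ m=\theta(B)-\theta(B'). \]
We call $m$ the \emph{exponent} of the triangle. Extend this construction equivariantly. Collapsing the lines recovers $\mathcal N$, so the new complex is simply connected, and $G$ acts on it freely.

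The quotient $K$ therefore has fundamental group $G$ and at most $CL$ cells. Each 2-cell is attached along three edges and, possibly, the $m$th power of a loop edge. Apart from the exponents, there are at most $(CL)^{CL}\le g^{C'L}$ possibilities for $K$.

\p{Step 3: The exponents.} We claim that $\theta$ can be chosen so that
\begin{equation}\label{E:exponents}
\sum\log(2+|m|)\le CL\log g,
\end{equation}
where the sum is over the exponents of the 2-cells of $K$.

For a tube, take $h(z)>0$ and set $\theta(B)=\lfloor t/(h(z)T)\rfloor$, where $(x,t)$ is the center of $B$. Then $|m|\le 2r/T+1\le Cg$. These exponents contribute at most $CL\log g$.

Now let $U$ be a collar, with $I=(t_0,t_1)$. If $x$ is at $d_t$-distance $s$ from the $d_t$-axis of $z$, then
\begin{equation}\label{E:trig}
\sinh\big(d_t(x,z^jx)/2\big)=\sinh\big(|j|\ell_t(z)/2\big)\cosh s .
\end{equation}
For $t\in\overline I$, the set $\{x:d_t(x,zx)=\mu/2\}$ consists of two lines $\partial_t^+$ and $\partial_t^-$, to the left and right of the oriented axis. Formula \eqref{E:trig} has two consequences for $y\in\partial_t^\pm$.
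\begin{itemize}
\item[(a)] If $\epsilon/4\le d_t(x,zx)\le2\mu$ and $x$ is not on the opposite side of the axis from $y$, then $x$ is within bounded distance of $\langle z\rangle y$.
\item[(b)] If $d_t(y,z^jy)$ is bounded, then so is $|j|$.
\end{itemize}

We next choose reference points $y_t^\pm\in\partial_t^\pm$. Since $\ell_{t_0}(z)=\epsilon$, we can choose $y_{t_0}^+$ and $y_{t_0}^-$ a bounded distance apart. Suppose $y_t^\pm$ has been chosen, and let $t'\in\overline I$ with $t<t'\le t+1/5$. The $d_{t'}$-displacement of $y_t^\pm$ under $z$ stays in $[\mu/4,\mu]$, so this point never crosses the axis. By (a), we can choose $y_{t'}^\pm$ within bounded distance of it. Proceeding in steps of length $1/5$, we obtain
\begin{equation}\label{E:anchors}
d_t(y_t^\pm,y_{t'}^\pm)\le C\ \text{ if }|t-t'|\le1,\qquad d_t(y_t^+,y_t^-)\le e^{C(1+|I|)} .
\end{equation}

Let $B$ be a ball meeting $U$, with center $(x,t)$, and let $t'$ be the point of $\overline I$ nearest to $t$. Then $\epsilon/4\le d_{t'}(x,zx)\le2\mu$. Give $B$ the sign of the side of the $d_{t'}$-axis containing $x$, using $+$ if $x$ is on the axis. By (a), we can choose $\theta(B)$ equivariantly so that $x$ is within bounded distance of $z^{\theta(B)}y_{t'}^\pm$.

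Consider a triangle $UBB'$. If $B$ and $B'$ have the same sign, then $m$ is bounded, by \eqref{E:anchors} and (b). If their signs differ, we claim that both centers have $t$-coordinate within $4r$ of $t_0$ or $t_1$. Otherwise, a shortest path between the centers has all of its $t$-coordinates in $I$. The center of $B$ lies outside $U$, so $z$ moves every point of this path by at least $\mu/4-4r>\epsilon$. The path therefore misses the axes, and the signs agree.

It follows that, up to $\langle z\rangle$, the triangles with different signs lie within bounded distance of the four points $(y^\pm_{t_i},t_i)$. So there are boundedly many of them. For each one, $\ell_{t'}(z)\ge\epsilon/2$ and
\[ |m|\,\ell_{t'}(z)\le d_{t'}(y_{t'}^-,z^my_{t'}^-)\le d_{t'}(y_{t'}^+,y_{t'}^-)+C\le e^{C'(1+|I|)} .\]
By \eqref{E:collars}, the collars contribute at most $CL$ in total. This proves \eqref{E:exponents}.

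\p{Step 4: The count.} Since $\sum_{m\in\Z}(2+|m|)^{-2}<2$, at most $2^ne^{2\Lambda}$ vectors in $\Z^n$ satisfy $\sum\log(2+|m_i|)\le\Lambda$. So there are at most $g^{CL}$ possibilities for $K$, and hence for $G$. By Mostow rigidity, $G$ determines $M$.

The class $h\in H^1(M;\Z)$ has Thurston norm $2g-2$, and every nonzero integral class has norm at least $2$ \cite{Th}. Two distinct classes of norm $2g-2$ thus cannot be congruent modulo $2g$. Since $b_1(M)\le CL$, there are at most $(2g)^{CL}$ choices for $h$. Finally, the pair $(G,h)$ determines the conjugacy class of $\phi$ in $\operatorname{Out}(\pi_1S)$, which contains $\Mod(S)$ with index two.
\end{proof}

For $L\ge g$ we count in Teichm\"uller space. The next lemma extends estimates of Fletcher, Kahn, and Markovic \cite{FKM} from the thick part, using their methods.

\begin{lemma}\label{L:cover}
\begin{enumerate}
\item Every ball of radius $R$ in $\Teich(S_g)$ can be covered by $e^{Cg(R+1)}$ balls of radius $1$.
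\item There is a constant $R_0$ so that $\{X\in\M_g:\sys(X)\ge e^{-2L}\}$ can be covered by $g^{Cg}(3L+3)^{3g}$ balls of radius $R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Bers embedding based at $X$ identifies $\Teich(S_g)$ with a domain in a complex normed space of dimension $3g-3$. This domain contains the open ball of radius $2$ and lies in the ball of radius $6$, and the Teichm\"uller metric is its Kobayashi metric \cite{Hu}. So the Teichm\"uller ball of radius $\rho=\artanh(1/6)$ about $X$ lies in the unit norm ball. Also, points of the unit norm ball at norm distance $\eta<1$ have Teichm\"uller distance at most $\artanh\eta$. The unit norm ball is covered by $(1+2/\eta)^{6g-6}$ norm balls of radius $\eta$ centered in it. Hence every Teichm\"uller ball of radius $\rho$ is covered by $C^g$ balls of radius $\rho/2$. Since the metric is geodesic, (1) follows by induction on $\lceil 2R/\rho\rceil$.

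(2) About each geodesic of length $\ell<\epsilon$ in $X$, remove the standard annulus whose boundary curves have length $10\epsilon$. Each such annulus is conformally a flat cylinder with modulus in $[1,\pi/\ell]$. The remaining surface has area at most $4\pi g$ and bounded geometry, including along its boundary. It is therefore boundedly bi-Lipschitz to a surface built from at most $Cg$ unit equilateral triangles, by a map with constant speed on each boundary circle. With bounded distortion, we can round the modulus of each cylinder to a power of $2$ and shear the cylinder so that marked vertices on its two ends line up. So $X$ is a bounded distance from a surface built from at most $Cg$ equilateral triangles and at most $3g$ flat cylinders with moduli $2^j$, $0\le j\le3L+2$. There are at most $g^{Cg}(3L+3)^{3g}$ such surfaces.
\end{proof}

\begin{proposition}\label{P:large}
If $L\ge g$, then $\log|\G_g(L)|\le C(L+g\log g)$.
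\end{proposition}

\begin{proof}
Fix $X\in\Teich(S_g)$. Let $\phi_1,\dots,\phi_n$ be pairwise nonconjugate pseudo-Anosov elements of translation length at most $L/g$ whose axes pass within $R_0$ of $X$. By Corollary~\ref{C:thick} and Lemma~\ref{L:cover}(2), it suffices to show that $n\le e^{CL}$.

Let $\mathcal S$ be the finite set of mapping classes that move $X$ by at most $2$. If $\psi X$ and $\psi'X$ lie in one ball of radius $1$, then $\psi^{-1}\psi'\in\mathcal S$. By Lemma~\ref{L:cover}(1), at most $e^{CL}|\mathcal S|$ mapping classes move $X$ by at most $L/g+2R_0+4$. These include all the conjugates $s\phi_is^{-1}$ with $s\in\mathcal S$.

If $s$ and $s'$ give the same conjugate of $\phi_i$, then $s^{-1}s'$ centralizes $\phi_i$ and translates its axis by at most $4$. Nonzero translation lengths are at least $1/(Cg)$, and the pointwise stabilizer of the axis has order at most $84(g-1)$. So there are at most $Cg^2$ such elements. Therefore $n|\mathcal S|\le Cg^2e^{CL}|\mathcal S|$, and we may cancel $|\mathcal S|$.
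\end{proof}

\section{Counting short geodesics II}\label{S:lower}

We now prove the lower bound in Theorem~\ref{T:count}. We will use the following result of Fathi \cite{Fa}, here and in Section~\ref{S:examples}.

\begin{theorem}\label{T:fathi}
Let $f$ be a mapping class and $\gamma$ a curve whose $f$-orbit fills the surface. Then $fT_\gamma^n$ is pseudo-Anosov for all but at most seven integers $n$.
\end{theorem}

Our first construction combines the transverse genus two surfaces of \cite[Lemma 5.1]{LM} and \cite{ALM} with the subgroup growth argument of \cite{BGLM}.

\begin{lemma}\label{L:seed}
There are a closed hyperbolic mapping torus $M$ with fiber $S$ of genus $4$, a smooth suspension flow on $M$, and disjoint genus $2$ surfaces $\Sigma_1,\Sigma_2\subset M$ transverse to the flow, so that the dual homomorphism $\vartheta:\pi_1M\to F_2$ is surjective on $\pi_1S$.
\end{lemma}

\begin{proof}
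Build $S$ by attaching two twice-holed tori $Y_1$ and $Y_2$ to a four-holed sphere. Write $\partial Y_i=\gamma_i\cup\gamma_i'$, and co-orient $\gamma_i$ into $Y_i$ and $\gamma_i'$ out of $Y_i$. Both $\gamma=\gamma_1\cup\gamma_2$ and $\gamma'=\gamma_1'\cup\gamma_2'$ are nonseparating. So some diffeomorphism $f$ takes each $\gamma_i$ to $\gamma_i'$, respecting co-orientations.

Let $\nu$ be a minimal measured lamination filling $S\setminus\gamma$, and let $c_n$ be curves in $S\setminus\gamma$ converging projectively to $\nu$. Then $c_n$ and $f(c_n)$ fill $S$ for large $n$. Otherwise, a limit of curves disjoint from both would be supported in both $\gamma\cup\nu$ and $\gamma'\cup f(\nu)$, which have no common component. By Theorem~\ref{T:fathi}, we may precompose $f$ with a power of $T_{c_n}$ and assume that its mapping class is pseudo-Anosov.

Let $M=S\times[0,1]/(x,1)\sim(f(x),0)$. Choose a function $u_i:Y_i\to[0,1]$ with $u_i^{-1}(1)=\gamma_i$ and $u_i^{-1}(0)=\gamma_i'$, whose level set $u_i^{-1}(1/2)$ is a regular curve parallel to $\gamma_i$. The graph of $u_i$ closes up to a genus $2$ surface $\Sigma_i$. By our choice of co-orientations, it can be smoothed to be transverse to the flow. The two surfaces are disjoint. They meet $S\times\{1/2\}$ in a multicurve parallel to $\gamma$, which is nonseparating. This gives the last claim.
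\end{proof}

\begin{proposition}\label{P:covers}
There is a constant $K$ so that, for all integers $g$ and $m$ with $2\le m\le g/6$,
\[ |\G_g(12Km)|\ge C^{-1}(g/3)^{m-1} .\]
\end{proposition}

\begin{proof}
Take $M$ as in Lemma~\ref{L:seed}, and choose $K$ so that the time $t$ map of the flow is $Ce^{Kt}$-Lipschitz for $t\ge0$. The group $F_2$ has at least $m!$ subgroups of index $m$; this follows by counting pairs of permutations in which the first is an $m$-cycle. Each such subgroup $H$ corresponds to a graph $\Delta$ with $m$ vertices and $2m$ edges, and $\vartheta^{-1}(H)$ defines a cover $M'\to M$ of degree $m$. The preimage $S'$ of $S$ is connected, and $\pi_1S'\to\pi_1\Delta$ is onto. The preimage of $\Sigma_1\cup\Sigma_2$ consists of one genus $2$ surface $\Sigma_e$ for each edge $e$ of $\Delta$.

Set $N=\lfloor g/(6m)\rfloor$, so that $N\ge g/(12m)$. Fix a maximal tree in $\Delta$ and an edge $e_0$ outside it. Consider the classes
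\[ \omega=N[S']+\sum a_e[\Sigma_e]\in H^1(M';\Z), \]
where the sum is over the $m+1$ edges outside the tree, the $a_e$ are nonnegative integers, $a_{e_0}=1$, and $\sum a_e=g-1-3Nm$. Restricting to $\pi_1S'$ shows that these classes are distinct and primitive. The $a_e$ with $e\ne e_0$ have sum at least $g/3$, so there are at least $(g/3)^{m-1}/(m-1)!$ choices. In all, we have at least $m(g/3)^{m-1}$ pairs $(H,\omega)$.

Each $\omega$ is represented by a closed form $N\,dt+\sum a_e\alpha_e$, where $\alpha_e$ is dual to $\Sigma_e$ and is nonnegative on the flow direction. So $\omega$ is dual to a connected cross-section with return time at most $1/N$. Evaluating the Euler class of the normal bundle of the flow, we find that this cross-section has $-\chi=6Nm+2\sum a_e=2g-2$. Its monodromy is pseudo-Anosov because $M'$ is hyperbolic. The $j$th power of the return map stretches curves by $O(e^{Kj/N})$. Hence $\log\lambda\le K/N\le12Km/g$.

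It remains to show that at most $Cm$ pairs give any one conjugacy class. Regard $\pi_1M$ as a lattice acting on $\mathbb H^3$. Fix a point $o\in\mathbb H^3$ and noncommuting elements $x,y\in\ker\vartheta$. Fix also a pair $(H,\omega)$. By Mostow rigidity, any other pair with conjugate monodromy is obtained from $(\vartheta^{-1}H,\omega)$ by conjugating by an isometry $\iota$ of $\mathbb H^3$. Write $\iota=\delta\iota_0$, where $\delta\in\pi_1M$ and $\iota_0$ moves $o$ by at most the diameter of $M$. Then $\iota_0x\iota_0^{-1}$ and $\iota_0y\iota_0^{-1}$ lie in $\pi_1M$ and move $o$ a bounded distance. Since $\langle x,y\rangle$ has finite centralizer, $\iota_0$ lies in a finite set depending only on $M$, $o$, $x$, and $y$. For each $\iota_0$, the resulting index $m$ subgroup, together with its cohomology class, has at most $m$ conjugates under $\pi_1M$.
\end{proof}

\begin{proposition}\label{P:twists}
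If $L\ge2g\log(14g)$, then $|\G_g(L)|\ge e^{L/2}$.
\end{proposition}

\begin{proof}
Let $a_1,b_1,\dots,a_g,b_g$ be a chain of curves in $S_g$, and let $Q=(i(a_i,b_j))$. This matrix is invertible. Set $n=\lfloor e^{L/g}/7\rfloor$. For $n_1,\dots,n_g\in\{1,\dots,n\}$, let $D=\operatorname{diag}(n_1,\dots,n_g)$. By Penner's construction \cite{Pe2}, the product $\prod T_{a_i}^{n_i}\prod T_{b_j}^{-1}$ is pseudo-Anosov, and its dilatation is the spectral radius of
\[ \begin{pmatrix}I&DQ\\0&I\end{pmatrix}\begin{pmatrix}I&0\\Q^{\mathsf T}&I\end{pmatrix}. \]
The row sums are at most $7n$, so $\log\lambda\le L/g$.

With suitable orientations of the curves, the same matrix gives the action on homology. Its characteristic polynomial is $\det((\zeta-1)^2I-\zeta DQQ^{\mathsf T})$. So the conjugacy class determines the characteristic polynomial of $DQQ^{\mathsf T}$. Up to sign, the coefficients of the latter are the forms
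\[ \sum_{|J|=j}\det(QQ^{\mathsf T})_J\prod_{i\in J}n_i,\qquad j=1,\dots,g. \]
All principal minors of $QQ^{\mathsf T}$ are positive. Hence these forms have no common nonzero complex zero: take $j$ to be the number of nonzero coordinates. By B\'ezout's theorem, at most $g!$ matrices $D$ give the same coefficients (this argument is due to Friedland \cite{Fd}). Thus $|\G_g(L)|\ge n^g/g!\ge e^L/(14g)^g\ge e^{L/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:count}]
The upper bound is given by Propositions~\ref{P:small} and~\ref{P:large}. If $L\ge2g\log(14g)$, the lower bound follows from Proposition~\ref{P:twists}. By taking $L_0$ large, we may assume in the remaining case that both $g$ and $L$ are large. Proposition~\ref{P:covers}, applied with $m=\lfloor\min\{L/(12K),\,g/6\}\rfloor$, then gives $\log|\G_g(L)|\ge C^{-1}\min\{L,g\}\log g$. This suffices, since $L\le C\min\{L,g\}\log g$ in this range.
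\end{proof}

\section{Location of short geodesics I}\label{S:location}

We next prove Theorem~\ref{T:location}. The lower bound is Corollary~\ref{C:thick}. For the upper bound, we find two noncommuting elements of $G$ that move a point a short distance, and take their commutator.

\begin{proof}[Proof of Theorem~\ref{T:location}]
Use the notation of Section~\ref{S:metric}, with $X_0=X$. Set $\delta=1/54$, and define $R$ by $\cosh R=1+L/\delta$. For $x\in\widetilde S$, let $B(x)$ be the open $d_0$-ball of radius $R$ about $x$. Since the area form of $\sigma_t$ is constant, $B(x)\times(-\delta,\delta)$ has volume $4\pi L$. By \eqref{E:volume}, it does not embed in $M$. So the set
\[ E(x)=\{a\in G\setminus\{1\}: |h(a)|T<2\delta,\ aB(x)\cap B(x)\ne\emptyset\} \]
is nonempty for every $x$.

Suppose that, for every $x$, the elements of $E(x)$ commute. They then lie in a unique maximal cyclic subgroup $Z(x)$. The condition $a\in E(x)$ is open in $x$, so $Z(x)$ is locally constant, and hence constant. But $Z(\gamma x)=\gamma Z(x)\gamma^{-1}$ for $\gamma\in\Gamma$. Thus $\Gamma$ normalizes a maximal cyclic subgroup, which is impossible.

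Hence some $E(x)$ contains noncommuting elements $a$ and $b$. With $B=B(x)$, consecutive sets in the list
\[ B,\quad aB,\quad abB,\quad aba^{-1}B,\quad aba^{-1}b^{-1}B \]
intersect. By Lemma~\ref{L:lift}, each $w\in G$ is $e^{3|h(w)|T}$-Lipschitz for $d_0$. The nontrivial element $[a,b]\in\Gamma$ therefore satisfies
\[ d_0(x,[a,b]x)\le R\,(2+4e^{6\delta}+2e^{12\delta})<9R .\]
Finally, $9R\le9\log(108L+2)\le9\log(L+1)+43$.
\end{proof}

\section{Location of short geodesics II}\label{S:examples}

It remains to construct the examples in Theorem~\ref{T:sharp}. For the first part, we find a curve with $2g$ disjoint iterates and twist about it many times.

We write $d_\gamma$ for the projection distance in the annulus about $\gamma$. We use the Behrstock inequality \cite{Be}, with the universal constants due to Leininger \cite{Mg}: if the curves $\alpha$, $\beta$, and $x$ intersect pairwise and $d_\alpha(\beta,x)\ge10$, then $d_\beta(\alpha,x)\le4$. We also use the standard inequality
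\begin{equation}\label{E:twist}
i(T_c^nx,y)\le i(x,y)+|n|\,i(x,c)\,i(c,y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(1)]
Let $S_g$ be the boundary of a regular neighborhood in $\R^3$ of a planar wheel graph with $g$ spokes. For $i\in\Z/g\Z$, let $s_i$ be the meridian of the $i$th spoke. Let $r_i$ be the meridian of the rim edge between spokes $i$ and $i+1$, and let $b_i$ be the curve around the triangular face between those spokes. The curve $b_i$ meets each of $s_i$, $s_{i+1}$, and $r_i$ once, and there are no other intersections. Together these curves fill $S_g$. The $r_i$ and $s_i$ cut $S_g$ into $g$ pairs of pants and a $g$-holed sphere, which we call the \emph{hub}.

\p{The mapping class.} Choose an integer $a\in[g/6,g/2]$ coprime to $g$; one of $(g-1)/2$, $g/2-1$, and $g/2-2$ works. Let $\rho$ be the rotation of order $g$ for which $\rho^a$ increases all indices by one. Set
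\[ \tau=T_{b_0}T_{r_0}T_{s_1}T_{b_0},\qquad f=\rho\tau,\qquad \gamma=s_0. \]
By the braid relations, $\tau$ interchanges $r_0$ and $s_1$. It fixes all the other $r_i$ and $s_i$ except $s_0$. So $f$ acts by
\[ \rho s_0\mapsto\dots\mapsto\rho^as_0=s_1\mapsto\rho r_0\mapsto\dots\mapsto\rho^gr_0=r_0\mapsto\rho^{a+1}s_0\mapsto\dots\mapsto s_0 .\]
Thus the curves $f^{-j}\gamma$, for $0\le j<2g$, are exactly the $2g$ disjoint curves $r_i$ and $s_i$. Moreover,
\[ r_0=f^{-(g-a)}\gamma,\qquad s_1=f^{-(2g-a)}\gamma,\qquad \tau^{-1}\gamma=f^{-2g}\gamma. \]

On the surface cut along $r_0\cup s_1$, the map $\tau$ is the product of the half twists about the two arcs of $b_0$. One of these arcs misses $\gamma$ and the hub. The other crosses $\gamma$ once. Hence $\gamma$ and $\tau^{-1}\gamma$ intersect twice, and they fill a four-holed sphere containing the second arc.

We claim that the $f$-orbit of $\gamma$ fills $S_g$. Suppose that a curve $x$ is disjoint from this orbit. Then so is every $f^jx$. No $f^jx$ is one of the $r_i$ or $s_i$, since each of those meets another curve in the orbit. So each $f^jx$ lies in the hub. It is disjoint from $\gamma$ and $\tau^{-1}\gamma$, hence from $b_0$, and so it is fixed by $\tau$. Thus $f^jx=\rho^jx$ for all $j\ge0$, and $x$ is disjoint from every $r_i$, $s_i$, and $b_i$. This is a contradiction.

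Let $\phi=fT_\gamma^n$. Then $\phi^j\gamma=f^j\gamma$ for $-2g<j\le2g$, while $\phi^{-2g}\gamma=T_\gamma^{-n}f^{-2g}\gamma$. Let $D$ be a large number. At most $2D+C$ values of $n$ give $d_\gamma(\phi^{-2g}\gamma,\phi^{2g}\gamma)<D$. By Theorem~\ref{T:fathi}, we can therefore choose $n\in[1,3D]$ so that $\phi$ is pseudo-Anosov and
\[ d_\gamma(\phi^{-2g}\gamma,\phi^{2g}\gamma)\ge D. \]

\p{The curve $\gamma$ becomes short.} We follow a standard argument; compare \cite{CLM,Ra}. Let $\beta_j=\phi^{2gj}\gamma$. We claim that, for $j\ge1$, the curve $\beta_j$ meets $\beta_0$ and $d_{\beta_0}(\beta_1,\beta_j)\le4$. This is clear for $j=1$. If it holds for $j$, then applying $\phi^{2g}$ gives $d_{\beta_1}(\beta_0,\beta_{j+1})\ge D-4\ge10$. So $\beta_{j+1}$ meets $\beta_0$, and the Behrstock inequality completes the induction. The same argument applies for $j\le-1$. Thus $d_\gamma(\beta_{-j},\beta_j)\ge D-8$ for all $j\ge1$.

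Let $j\to\infty$. In the annular cover of $S_g$ corresponding to $\gamma$, we obtain a nonsingular stable leaf and a nonsingular unstable leaf that run from end to end and cross $m\ge D-C$ times. They form no bigons, so they cut out a chain of $m-2$ quadrilaterals with right angles. By Gauss--Bonnet, these are Euclidean rectangles. Consecutive rectangles share a horizontal and a vertical side, so all are congruent. At some point $X$ of the axis they are squares, and their union then contains a flat cylinder of modulus $(m-3)/2$. The annular cover has modulus $\pi/\ell_X(\gamma)$. Hence $\sys(X)\le2\pi/(m-3)\le C/D$.

\p{The dilatation.} Fix a curve $x$. For integers $t$, set $u_t=i(\phi^tx,s_0)$ and $v_t=i(\phi^tx,b_0)$. Then $i(\phi^tx,r_0)=u_{t+g-a}$ and $i(\phi^tx,s_1)=u_{t+2g-a}$. Let
\[ w_t=v_t+nu_t+u_{t+g-a}+u_{t+2g-a}. \]
By \eqref{E:twist}, applying $\tau T_\gamma^n$ to $\phi^tx$ increases its intersection number with each $r_i$, $s_i$, and $b_i$ by at most $Cw_t$. The intersection number with $b_i$ is unchanged unless $i\in\{-1,0,1\}$. Now $u_{t+2g}=i(\tau T_\gamma^n\phi^tx,s_0)$. Also, the curve $\rho^jb_0$, for $0\le j<g$, is one of $b_{-1},b_0,b_1$ only when $j\in\{0,a,g-a\}$. Therefore
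\[ u_{t+2g}\le Cw_t,\qquad v_{t+g}\le C(w_t+w_{t+a}+w_{t+g-a}). \]
Substituting into the definition of $w_t$ gives
\[ w_t\le C\,(n\,w_{t-2g}+w_{t-a}+w_{t-g+a}+w_{t-g}+w_{t-g-a}). \]
Each delay on the right is at least $g/6$. By induction, $w_t=O(\Lambda^t)$ for any $\Lambda>1$ with $C(n\Lambda^{-2g}+4\Lambda^{-g/6})\le1$. This holds when $\Lambda^{2g}=C'n$ for a suitable constant $C'$. Since $u_t$ grows like $\lambda^t$, we conclude that $\lambda^{2g}\le3C'D$.

Now take $D=e^{2L}/(3C')$, which is large if $L\ge L_0$. Then $\log\lambda\le L/g$ and $\sys(X)\le Ce^{-2L}$.
\end{proof}

For the second part we pass to congruence covers, as Buser and Sarnak \cite{BS} did for surfaces. To make the genus arbitrarily large with $L$ fixed, we need uniform control over infinitely many fibers of one $3$-manifold. As in \cite{LM}, this comes from the following results of Fried \cite{Fr,Fr2} and McMullen \cite{Mc}; see \cite[Theorems 4.1, 4.2, and 6.1]{LM}.

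\begin{theorem}\label{T:fried}
Fix an open fibered cone of a closed hyperbolic $3$-manifold $M$.
\begin{enumerate}
\item The logarithm of the dilatation extends to a continuous positive function on the cone, homogeneous of degree $-1$.
\item There is one flow on $M$ for which every fiber in the cone is a cross-section, with its pseudo-Anosov monodromy as return map. The orbit space $\OO$ of the lifted flow on $\widetilde M$ is thereby identified with the universal cover of each fiber, and the lifted stable and unstable foliations do not depend on the fiber.
\item The transverse measures on these two foliations can be normalized to depend continuously on the ray through the fiber.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L:uniform}
There are a closed hyperbolic $3$-manifold $M$ and fibers $F_n\subset M$ of genus $g_n\to\infty$, whose monodromies $\phi_n$ have $g_n\log\lambda(\phi_n)\le C$ and satisfy the following. For every $X$ on the axis of $\phi_n$ and every nontrivial $\gamma\in\pi_1F_n$, the length of the geodesic representing $\gamma$ in $M$ is at most $C\ell_X(\gamma)$.
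\end{lemma}

\begin{proof}
Take $M$ as in Lemma~\ref{L:seed}, so that $b_1(M)\ge2$. Let $G=\pi_1M$, and let $\omega_0$ be a fibered class. Choose distinct primitive classes $\omega_n$ in the same cone whose rays converge to the ray of $\omega_0$. Set $\eta_n=\log\lambda(\phi_n)\,\omega_n$. By Theorem~\ref{T:fried}(1), $\eta_n\to\eta_0$. The Thurston norm of $\eta_n$ is $(2g_n-2)\log\lambda(\phi_n)$, so this quantity is bounded. By Corollary~\ref{C:thick}, the systoles along the axes are bounded below.

Let $H_0:\widetilde M\to\R$ be the lift of the fibration, scaled so that $H_0(ap)=H_0(p)+\eta_0(a)$ for $a\in G$. Add to it primitives of small closed forms representing $\eta_n-\eta_0$. For large $n$, this gives functions $H_n\to H_0$ with $H_n(ap)=H_n(p)+\eta_n(a)$ that increase at a definite rate along the flow. The projection $\pi:\widetilde M\to\OO$ is a homeomorphism on each of their level sets.

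The measures in Theorem~\ref{T:fried}(3) define a complex structure on $\OO$, lifted from a point $X_n$ on the axis of $\phi_n$. Let $d_n$ be its hyperbolic metric. Each $a\in G$ acts on $(\OO,d_n)$ as an $e^{2|\eta_n(a)|}$-quasiconformal map.

We claim that there is a $\delta>0$ so that, for large $n$, any points $p,p'\in H_n^{-1}(0)$ with $d_n(\pi p,\pi p')\le\delta$ are within distance $1$ in $\widetilde M$. If not, then along a subsequence we can find such points $p_n,p_n'$ at distance exactly $1$ with $d_n(\pi p_n,\pi p_n')\to0$. Choose $a_n\in G$ so that $a_np_n$ lies in a fixed compact set. Then $\eta_n(a_n)=H_n(a_np_n)$ is bounded, so the $a_n$ are uniformly quasiconformal. Thus $d_n(\pi a_np_n,\pi a_np_n')\to0$. After passing to a subsequence, $a_np_n\to p$ and $a_np_n'\to p'$. These are distinct points in one level set of $H_0$, so $\pi p\ne\pi p'$.

Let $u_n:\OO\to\mathbb D$ uniformize the $n$th complex structure, with $u_n(\pi a_np_n)=0$. The local holomorphic coordinates are obtained by integrating the transverse measures, so they converge. By the theorems of Montel and Hurwitz, a subsequence of the $u_n$ converges locally uniformly to a map that is injective or constant. The limit vanishes at both $\pi p$ and $\pi p'$, so it is identically zero. Any fixed nontrivial element of $[G,G]$ lies in every $\pi_1F_n$, and its $X_n$-length now tends to zero. This contradicts the lower bound on systoles and proves the claim.

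By the claim, $\gamma$ has length at most $\ell_{X_n}(\gamma)/\delta+1\le C\ell_{X_n}(\gamma)$ in $M$. Any other point of the axis is within bounded distance of some $\phi_n^jX_n$. Moving a bounded distance changes hyperbolic lengths by a bounded factor \cite{Wo}, and $\phi_n$ preserves free homotopy classes in $M$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(2)]
Take $M$ and $\phi_n$ as in Lemma~\ref{L:uniform}. The group $G=\pi_1M$ is finitely generated and, by rigidity, linear over a number field. By restriction of scalars, it embeds in $\mathrm{GL}_k(\Z[1/s])$ for some $k$ and $s$. For a prime $p\nmid s$, let $G(p)$ be the kernel of reduction modulo $p$. Its index is at most $p^{k^2}$. The entries of a word of length $j$ have numerators and denominators at most $C^j$, so nontrivial elements of $G(p)$ have word length at least $C^{-1}\log p$. Since $G(p)$ is normal, their geodesics in $M$ have length at least $C^{-1}\log p-C$.

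The subgroup $\pi_1F_n\cap G(p)$ is normal in $G$. Hence $\phi_n$ lifts to the corresponding cover of $F_n$, whose genus lies between $g_n$ and $p^{k^2}g_n$. The lift has the same dilatation, so it defines a $Cp^{k^2}$-short geodesic. The surfaces on its axis cover those on the axis of $\phi_n$. By Lemma~\ref{L:uniform}, they have systole at least $C^{-1}\log p-C$. Given a large $L$, choose $p$ to be the largest prime with $Cp^{k^2}\le L$. Then $\log p\asymp\log L$ by Bertrand's postulate, and we let $n\to\infty$.
\end{proof}

\p{Remarks on the bounds.} (1) The hypothesis $g\ge3$ in Theorem~\ref{T:sharp}(1) is necessary. A genus $2$ surface has at most three disjoint curves, so the proof of Corollary~\ref{C:thick} gives $\sys(X)\ge e^{-3L/2}$ in that case.

\medskip\noindent
(2) We do not claim that the coefficient $9$ in Theorem~\ref{T:location} is optimal, and we have not determined the best constants in Theorem~\ref{T:count}. Our proof of Theorem~\ref{T:sharp}(2) gives infinitely many genera for each $L$. We do not know whether its conclusion holds for every $g\ge L$.

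\end{document}
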